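\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathbf i}
\newcommand{\hc}{\mathcal H}
\newcommand{\Hp}{\mathcal H_b^{\perp}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Ker}{Ker}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The spectrum of dissipative symmetric systems]{A short proof of the discreteness of the spectrum for non elliptic symmetric systems with dissipative boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_b$ generate the contraction semigroup of a symmetric system of constant rank, with maximally dissipative boundary conditions, outside a bounded obstacle in $\R^n$. For odd $n\ge3$ and under coercivity hypotheses, Colombini, Petkov and Rauch proved that, once the bound states are removed, the spectrum of $G_b$ consists of continuous spectrum filling $\ii\R$ and of isolated eigenvalues of finite multiplicity in $\Re z<0$. Their proof rests on Lax--Phillips scattering theory. We replace that theory by one elementary estimate: an eigenfunction with a nonzero real or imaginary eigenvalue is controlled by its norm near the obstacle, uniformly as the eigenvalue tends to $0$. The proof works for every $n\ge3$.
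\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the main theorem of Colombini, Petkov and Rauch \cite{CPR} on the spectrum of symmetric hyperbolic systems outside an absorbing obstacle. As in their paper, the generator need not be skew-adjoint, the system may have zero speeds, and the nonzero speeds may have variable multiplicities.

Let $n\ge3$, let $K\subset\{x\in\R^n:|x|\le\rho\}$ be open with smooth boundary, and put $\Omega=\R^n\setminus\bar K$. Given Hermitian $(r\times r)$ matrices $A_1,\dots,A_n$, write
$$
G=\sum_{j=1}^nA_j\partial_{x_j},\qquad A(\xi)=\sum_{j=1}^nA_j\xi_j .
$$
We assume that $A(\xi)$ has the same rank $m>0$ for all $\xi\in\R^n\setminus\{0\}$. Let $\nu$ be the outward unit normal of $\Omega$. Let $\mathcal N(x)\subset\C^r$, $x\in\partial\Omega$, be a smooth family of subspaces, each maximal among those on which $\langle A(\nu(x))w,w\rangle\le0$. The mixed problem
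$$
\partial_tu=Gu\ \text{ in }\R^+\times\Omega,\qquad u(t,x)\in\mathcal N(x)\ \text{ on }\R^+\times\partial\Omega
$$
is solved by a contraction semigroup $V(t)=e^{tG_b}$ on $\hc=L^2(\Omega;\C^r)$. Here $G_b$ is the closure of $G$ on the compactly supported functions in $C^1(\bar\Omega;\C^r)$ which satisfy the boundary condition. The closed span of the eigenvectors of $G_b$ with eigenvalues in $\ii\R$ is denoted by $\hc_b$.

The coercivity hypotheses of \cite{CPR} are
\begin{align*}
(H):&\quad \|f\|_{H^1(\Omega)}\le C(\|f\|+\|G_bf\|),&& f\in D(G_b)\cap(\Ker G_b)^\perp,\\
(H)^*:&\quad \|f\|_{H^1(\Omega)}\le C(\|f\|+\|G_b^*f\|),&& f\in D(G_b^*)\cap(\Ker G_b^*)^\perp .
\end{align*}

\begin{example}
For Maxwell's equations $n=3$, $r=6$ and $m=4$. By the work of Majda \cite{M}, both hypotheses hold when the boundary condition is strictly dissipative.
\end{example}

We prove the following result. For $n$ odd and $\Omega$ connected it is Theorem 1.4 of \cite{CPR}.

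\begin{theorem}\label{thm:main}
Under $(H)$ and $(H)^*$, the spectrum of the restriction of $G_b$ to $\Hp$ is the union of $\ii\R$, which is continuous spectrum, and of a set of eigenvalues in $\{\Re z<0\}$. These eigenvalues have finite algebraic multiplicities and have no accumulation point in $\{\Re z<0\}$.
\end{theorem}

The corresponding result for the wave equation is due to Lax and Phillips \cite{LP}. For systems, a cut-off argument shows that $G_b-z$ is Fredholm when $\Re z<0$, and the real problem is to find one such $z$ for which it is invertible. Following \cite{LP}, the authors of \cite{CPR} look near $z=0$ and relate the eigenvalues to the zeros and poles of the scattering matrix. This requires wave operators, the translation representation, a formula for the scattering kernel and the continuation of the cut-off resolvent. It also requires a theorem on disappearing solutions, proved with Holmgren's theorem. We know of no other proof in this generality; later papers such as \cite{CPR2,P2} quote the result from \cite{CPR}.

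We too look near $z=0$, but use none of these tools. We show by Fourier transformation that an $L^2$ solution of $Gu=zu$ keeps a fixed fraction of its norm near the obstacle when $z\neq0$ is bounded and is real or imaginary. On the other hand, normalized eigenfunctions whose nonzero eigenvalues tend to $0$ must tend to zero locally, because any weak limit both belongs to $\Ker G_b$ and is orthogonal to it. Hence there are no small negative eigenvalues. The same argument shows that the imaginary eigenvalues do not accumulate, and this gives the assertion about $\ii\R$.

Several ingredients come from earlier work. The Fredholm argument is that of \cite[Section 2]{CPR}. The polynomial $Q(\xi)$ used below is constructed in \cite[Section 4]{CPR}, where it is credited to J.-F.~Bony and serves for unique continuation. Combining a uniform estimate with local compactness is a standard method at low frequencies; see Pauly \cite{Pa} and Osterbrink and Pauly \cite{OP} for self-adjoint Maxwell problems. For the dissipative Maxwell system, Petkov \cite[Section 3]{P1} obtained the decay of a fixed eigenfunction from a cut-off and the divergence constraint. Our treatment of imaginary $z$ uses the division argument familiar from Rellich type theorems (see \cite{H1}), and the discreteness of the imaginary eigenvalues away from $0$ was proved by Georgiev and Stefanov \cite{GS}. What is added here is the uniform estimate for all systems of constant rank, and the observation that it suffices. No result of these papers is assumed in the proof.

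In Section 2 we prove the Fredholm property and state the textbook results that we need. Section 3 contains the uniform estimate. Theorem \ref{thm:main} is deduced in Section 4, where we also remark that $(H)^*$ can be omitted.

\section{The Fredholm property}

The adjoint $G_b^*$ generates the contraction semigroup $V^*(t)$. Since $C_0^\infty(\Omega;\C^r)\subset D(G_b)$, it acts as $-G$ in the sense of distributions. Thus the arguments below apply equally to $G_b$ and to $G_b^*$. We begin with a classical property of contractions.

\begin{lemma}\label{lem:ker}
If $z\in\ii\R$, then $\Ker(G_b-z)=\Ker(G_b^*-\bar z)$, and this space is orthogonal to $\Ker(G_b-\zeta)$ for every complex $\zeta\ne z$.
\end{lemma}

\begin{proof}
If $G_bf=zf$, then $V(t)f=e^{tz}f$, and therefore
$$
\|V^*(t)f-e^{t\bar z}f\|^2=\|V^*(t)f\|^2-\|f\|^2\le0 .
$$
Hence $G_b^*f=\bar zf$. The converse is symmetric. If also $G_bu=\zeta u$, then $\zeta(u,f)=(u,G_b^*f)=z(u,f)$.
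\end{proof}

It follows that $\hc_b$ is the orthogonal sum of these eigenspaces, and that $\hc_b$ and $\Hp$ are invariant under both $V(t)$ and $V^*(t)$. Let $T$ be the restriction of $G_b$ to $\Hp$. Then $G_b=G_b|_{\hc_b}\oplus T$, the adjoint $T^*$ is the restriction of $G_b^*$ to $\Hp$, and neither $T$ nor $T^*$ has an eigenvalue in $\ii\R$. Put
$$
\hc_0=(\Ker G_b)^\perp=(\Ker G_b^*)^\perp\supset\Hp,\qquad
\|u\|_\loc=\|u\|_{L^2(\Omega\cap\{|x|<3\rho\})}.
$$
We use $(H)$ and $(H)^*$ only through the following consequence of Rellich's compactness theorem.

\smallskip
\noindent$(C)$: \emph{A sequence in $\hc_0$ which is bounded in the graph norm of $G_b$, or in that of $G_b^*$, has a subsequence which converges for $\|\cdot\|_\loc$.}
\smallskip

Fix $\varphi\in C^\infty(\R^n;[0,1])$ equal to $0$ for $|x|\le2\rho$ and to $1$ for $|x|\ge3\rho$. For $u\in\hc$ we regard $\varphi u$ as a function on $\R^n$. Then
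\begin{equation}\label{eq:cut}
\|u\|\le\|\varphi u\|+\|u\|_\loc,\qquad
(G-z)(\varphi u)=\varphi\,(G-z)u+A(\nabla\varphi)u .
\end{equation}

We use Peetre's criterion \cite[Proposition 19.1.3]{H2}: a bounded operator $L$ between Banach spaces has finite dimensional kernel and closed range if every bounded sequence $u_k$ for which $Lu_k$ converges has a convergent subsequence. The space $D(T)$ carries the graph norm.

\begin{proposition}\label{prop:fred}
For $\Re z<0$ the operator $T-z:D(T)\to\Hp$ is Fredholm.
\end{proposition}

\begin{proof}
Since $A(\xi)$ is Hermitian, $\|(\ii A(\xi)-z)^{-1}\|\le|\Re z|^{-1}$. Plancherel's theorem and \eqref{eq:cut} give
\begin{equation}\label{eq:peetre}
\|u\|\le C_z\bigl(\|(T-z)u\|+\|u\|_\loc\bigr),\qquad u\in D(T).
\end{equation}
Let $u_k$ be bounded in $D(T)$ with $(T-z)u_k$ convergent. By $(C)$, a subsequence is Cauchy for $\|\cdot\|_\loc$. By \eqref{eq:peetre} it is Cauchy in $\hc$, hence in $D(T)$. So $T-z$ has finite dimensional kernel and closed range. The orthogonal complement of the range is $\Ker(T^*-\bar z)$, which is finite dimensional for the same reason.
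\end{proof}

We shall also need the analytic Fredholm theorem (see \cite[Theorem C.8]{DZ}).

\begin{theorem}\label{thm:aft}
Let $L(z)$ be a holomorphic family of Fredholm operators between two Banach spaces, defined on a connected open set $\mathcal O\subset\C$. If $L(z)$ is invertible at one point, then $L(z)^{-1}$ is meromorphic in $\mathcal O$, and the coefficients of its principal part at each pole have finite rank.
\end{theorem}

\section{A uniform estimate for eigenfunctions}

The constant in \eqref{eq:peetre} blows up as $\Re z\to0$. We now show that for solutions of $Gu=zu$, with $z$ on one of the two axes, it can be kept bounded. No boundary condition is involved.

For $\xi\ne0$ let $\tau_1(\xi),\dots,\tau_m(\xi)$ be the nonzero eigenvalues of $A(\xi)$, and let $\Pi(\xi)$ be the orthogonal projector onto $\Ker A(\xi)$. As the rank is constant,
$$
P(t,\xi):=t^{m-r}\det(tI-A(\xi))=\prod_{j=1}^m(t-\tau_j(\xi))
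$$
is a homogeneous polynomial of degree $m$ in $(t,\xi)$. On the unit sphere the $\tau_j$ are bounded, and their product is continuous and nonzero. Hence $|\tau_j(\xi)|\ge c|\xi|$ with $c>0$. The matrix polynomial $Q(\xi):=P(A(\xi),\xi)$ is homogeneous of degree $m$, and diagonalizing $A(\xi)$ gives $Q(\xi)=P(0,\xi)\Pi(\xi)$. Consequently
\begin{equation}\label{eq:Q}
Q(\xi)A(\xi)=0,\qquad |\Pi(\xi)w|\le(c|\xi|)^{-m}|Q(\xi)w|,\quad w\in\C^r .
\end{equation}

\begin{proposition}\label{prop:key}
For each $M>0$ there is a constant $C$ such that
\begin{equation}\label{eq:key}
\|u\|\le C\|u\|_\loc
\end{equation}
whenever $u\in\hc$ satisfies $Gu=zu$ in $\Omega$ with $z\in\R\cup\ii\R$ and $0<|z|\le M$.
\end{proposition}

\begin{proof}
Below, $C$ denotes constants independent of $u$ and $z$. Set $N=\|u\|_\loc$, $v=\varphi u$ and $g=A(\nabla\varphi)u$. By \eqref{eq:cut} it suffices to prove $\|\hat v\|\le CN$, and we have
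\begin{equation}\label{eq:four}
(\ii A(\xi)-z)\hat v(\xi)=\hat g(\xi)\quad\text{for almost every }\xi .
\end{equation}
If $h=Bu$, where $B(x)$ is a fixed bounded matrix supported in $\{2\rho\le|x|\le3\rho\}$, then $\hat h$ is smooth. Plancherel's theorem and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:comp}
\|\hat h\|\le CN,\qquad \sup_{\R^n}|\partial^\beta\hat h|\le CN\quad\text{for }|\beta|\le m .
\end{equation}
In particular this holds for $h=g$. We estimate $(I-\Pi)\hat v$ and $\Pi\hat v$ separately.

\smallskip
\emph{Step 1. The nonzero speeds.} By Fubini's theorem in polar coordinates, for almost every unit vector $\omega$ the function $s\mapsto\hat v(s\omega)$ is in $L^2_\loc(\R\setminus\{0\})$ and \eqref{eq:four} holds at $\xi=s\omega$ for almost every $s\in\R$. Fix such an $\omega$, and let $e$ be a unit eigenvector of $A(\omega)$ with eigenvalue $\tau\ne0$. The functions $a(s)=\langle\hat v(s\omega),e\rangle$ and $b(s)=\langle\hat g(s\omega),e\rangle$ satisfy
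$$
(\ii\tau s-z)\,a(s)=b(s),\qquad|\tau|\ge c,\qquad|b|+|b'|\le CN .
$$
If $z$ is real, then $|\ii\tau s-z|\ge c|s|$, so $|a(s)|\le CN/|s|$. If $z$ is imaginary, then $\ii\tau s-z=\ii\tau(s-s_0)$ with $s_0\in\R\setminus\{0\}$. Since $a$ is square integrable near $s_0$, we must have $b(s_0)=0$, and so $|a(s)|\le c^{-1}\sup|b'|\le CN$. In both cases $|a(s)|\le|b(s)|$ for $|s|\ge R:=(M+1)/c$.

Summing the squares over an orthonormal basis of the range of $A(\omega)$ made of such eigenvectors, we obtain, almost everywhere,
$$
|(I-\Pi(\xi))\hat v(\xi)|\le
\begin{cases}CN|\xi|^{-1},&|\xi|<R,\\ |\hat g(\xi)|,&|\xi|\ge R.\end{cases}
$$
Since $n\ge3$, the function $|\xi|^{-1}$ is locally square integrable. Thus $\|(I-\Pi)\hat v\|\le CN$.

\smallskip
\emph{Step 2. The zero speed.} Write $D=-\ii\partial_x$. By \eqref{eq:Q}, $Q(D)u=z^{-1}Q(D)Gu=0$ in the sense of distributions in $\Omega$. Hence $Q(D)v=[Q(D),\varphi]u$. The commutator has order less than $m$, and its coefficients are smooth and supported in $\{2\rho\le|x|\le3\rho\}$. Placing the derivatives to the left of the coefficients, we get $Q(D)v=\sum_{|\alpha|<m}D^\alpha h_\alpha$, where each $h_\alpha=B_\alpha u$ satisfies \eqref{eq:comp}. Therefore, almost everywhere,
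\begin{equation}\label{eq:p}
Q(\xi)\hat v(\xi)=p(\xi):=\sum_{|\alpha|<m}\xi^\alpha\hat h_\alpha(\xi).
\end{equation}

Multiplying \eqref{eq:four} by $Q(\xi)$ gives a second expression, $p=-z^{-1}Q\hat g$, valid everywhere by continuity. It contains the large factor $z^{-1}$, and we use it only to see that all derivatives of $p$ of order less than $m$ vanish at $0$. The derivatives of order $m$ are bounded by $CN$ on the unit ball, by \eqref{eq:p} and \eqref{eq:comp}. Taylor's formula then yields $|p(\xi)|\le CN|\xi|^m$ for $|\xi|\le1$. By \eqref{eq:Q} and \eqref{eq:p},
$$
|\Pi(\xi)\hat v(\xi)|\le\frac{|p(\xi)|}{(c|\xi|)^m}\le
\begin{cases}CN,&|\xi|<1,\\ C\sum_{|\alpha|<m}|\hat h_\alpha(\xi)|,&|\xi|\ge1.\end{cases}
$$
Thus $\|\Pi\hat v\|\le CN$.
\end{proof}

\section{The spectrum of $G_b$ on $\Hp$}

\begin{proposition}\label{prop:acc}
The eigenvalues of $G_b$ which lie in $\R\cup\ii\R$ have no accumulation point in $\ii\R$. The same is true for $G_b^*$.
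\end{proposition}

\begin{proof}
Otherwise there are $z\in\ii\R$, numbers $z_k\in(\R\cup\ii\R)\setminus\{0,z\}$ with $z_k\to z$, and unit vectors $u_k$ with $G_bu_k=z_ku_k$. By Lemma \ref{lem:ker}, $u_k\in\hc_0$ and $u_k\perp\Ker(G_b-z)$. By $(C)$ we may assume that $u_k\to u$ weakly in $\hc$ and that $\|u_k-u\|_\loc\to0$. The graph of $G_b$ is a closed subspace, hence weakly closed, so $u\in\Ker(G_b-z)$. But $u$ is also orthogonal to this space. Thus $u=0$, and \eqref{eq:key} gives the contradiction $1\le C\|u_k\|_\loc\to0$. For $G_b^*$ the proof is the same, with $Gu_k=-z_ku_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As the generator of a contraction semigroup, $T$ has no spectrum in $\Re z>0$.

By Proposition \ref{prop:acc}, for small $\epsilon>0$ both $T+\epsilon$ and $T^*+\epsilon$ are injective. Since $T+\epsilon$ has closed range, it is invertible. By Proposition \ref{prop:fred} and Theorem \ref{thm:aft}, the resolvent $(T-z)^{-1}$ is meromorphic in $\Re z<0$ with residues of finite rank. Up to sign, these residues are the Riesz projectors. So the spectrum of $T$ in this half plane consists of eigenvalues of finite algebraic multiplicity, with no accumulation point there.

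It remains to consider $\ii\R$. Let $\mu\in\R$. Since $A(\xi)$ is linear in $\xi$ and is not identically zero, there are $\xi\in\R^n$ and a unit vector $e$ with $A(\xi)e=\mu e$. Choose $\chi\in C_0^\infty(\{|x|>\rho\})$ with $\|\chi\|=1$ and set
$$
w_k(x)=k^{-n/2}\chi(x/k)\exp(\ii\langle x,\xi\rangle)\,e,\qquad k\ge1 .
$$
Then $w_k\in D(G_b)$, $\|w_k\|=1$ and $\|(G_b-\ii\mu)w_k\|=O(1/k)$. Hence $\ii\R\subset\sigma(G_b)=\sigma(G_b|_{\hc_b})\cup\sigma(T)$.

Let $\Lambda$ be the set of eigenvalues of $G_b$ in $\ii\R$. By Proposition \ref{prop:acc}, $\Lambda$ is closed and discrete. The operator $G_b|_{\hc_b}$ is diagonal in an orthonormal basis, so its spectrum is $\Lambda$. Therefore $\sigma(T)$ contains $\ii\R\setminus\Lambda$ and, being closed, it contains $\ii\R$. Finally, for $z\in\ii\R$ both $T-z$ and $T^*-\bar z$ are injective. Thus $T-z$ is injective with dense range, and $z$ belongs to the continuous spectrum.
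\end{proof}

\begin{remark}
Theorem \ref{thm:main} holds under $(H)$ alone. Indeed, $(H)^*$ was needed at two places.

First, it gave a subsequence converging for $\|\cdot\|_\loc$ when $G_b^*u_k=z_ku_k$, $\|u_k\|=1$, $z_k<0$ and $z_k\to0$. Now the contraction $S=(I-G_b)^{-1}$ preserves $\hc_0$, and $S^*u_k=(1-z_k)^{-1}u_k$. Hence
$$
\|Su_k-u_k\|^2\le2-2(1-z_k)^{-1}\longrightarrow0,
$$
and it suffices to apply $(H)$ to $Su_k$.

Second, it showed that the range of $T-z$ has finite codimension for $\Re z<0$. Under $(H)$ these operators have finite dimensional kernel and closed range. For such operators the index, finite or not, is locally constant \cite[Theorem 19.1.5]{H2}. It is zero at $z=-\epsilon$, hence in the whole half plane.
\end{remark}

\begin{remark}
The dimension entered only through the local square integrability of $|\xi|^{-1}$. Some restriction is necessary. Take $n=r=1$, $K=(-1,1)$, $G=\partial_x$, with the boundary condition $u(-1)=0$. Then $(H)$ and $(H)^*$ hold, but $e^{zx}\mathbf 1_{\{x>1\}}$ is an eigenfunction for every $z$ with $\Re z<0$.
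\end{remark}

\begin{remark}
The scattering approach of \cite{CPR} has further consequences, which are separate from Theorem \ref{thm:main} and are not reproved here. They include the incompleteness of the wave operators when there is an eigenvalue in $\Re z<0$, and the extension of Proposition \ref{prop:acc} to all eigenvalues in $\Re z<0$ when $n$ is odd.
\end{remark}

\end{document}
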